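# A square-class proof of Bresciani's $t$-birational section theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresciani proved that a Galois section of a smooth curve over a field $k$ finitely generated over $\mathbb Q$ is geometric or cuspidal if and only if its base change to $k(t)$ is birationally liftable. We give a short, self-contained proof. The lifting extends the functions $\operatorname{ord}_a \bmod 2$ from $\bar k(t)$ to a field containing the function field of the universal cover. Three elementary identities attach a valuation ring to each of these functions. The degree formula on $\mathbb P^1$, applied to a single element $1+tx$, shows that the ring attached to $t=\infty$ gives the required point.

## 1. Introduction

Curves are smooth and geometrically connected. They need not be proper or hyperbolic. We write $G_L$ for the absolute Galois group of a field $L$, and all homomorphisms of profinite groups are continuous.

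A *Galois section* of a curve $X/k$ is a section $s$ of $\pi_1(X)\to G_k$. It is *birationally liftable* if it lifts to a section of $G_{k(X)}\to G_k$. It is *$t$-birationally liftable* if its base change to the rational function field $k(t)$ is birationally liftable.

**Theorem** (Bresciani [Br, Theorem A]). *Let $X$ be a curve over a field $k$ finitely generated over $\mathbb Q$. A Galois section of $X$ is geometric or cuspidal if and only if it is $t$-birationally liftable.*

### Previous work

Bresciani first treats number fields. He uses Koenigsmann's $p$-adic birational section theorem [Ko], a density theorem of Stix [St], and Tamagawa's criterion [Ta], which rests on Faltings' theorem. He also develops a specialization theory for ramified sections, using fundamental gerbes and root stacks. A separate induction on the transcendence degree, with further inputs, gives the general case.

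Pop [Po] takes a valuation-theoretic approach, based on Topaz's theory of commuting-liftable subgroups (see [To]). He allows far more general base fields and needs only small quotients of the Galois groups. His hypothesis on the section is stronger, however: $s$ must lift to a section of $G_{k(X)}\to G_k$ that is itself $t$-birationally liftable [Po, Theorem 1.3]. For the passage from the original hypothesis to this one, he refers to [Br].

### What is new

The contribution of this paper is a proof of the Theorem, under its original hypothesis and for all curves, that uses none of the results above. It makes no reduction to number fields, does not specialize sections, and does not need to lift $s$ to open subsets of $X$. It has two main steps.

1. A direct construction of valuation rings from square classes (§4). The non-squares among the constants reduce this to three identities.
2. A parity count for the element $1+tx$ (§5). This shows that the valuation at the rational point $t=\infty$ is nontrivial on $k(X)$, so no descent is needed.

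The hard direction uses only Galois theory, Kummer theory for square roots, weak approximation for two valuations, and basic facts on curves and their Jacobians.

Several ideas are borrowed. Recovering a valuation from a section is the strategy of Koenigsmann and Pop. The construction in §4 is a short special case of the method of rigid elements of Ware [Wa] and Arason–Elman–Jacob [AEJ], and we prove it in full. The element $1+tx$ is a relative of Bresciani's "polynomial $t-s$". Lemma 2 is Grothendieck's injectivity argument [Gr].

## 2. Preliminaries

Let $\bar X$ be the smooth completion of $X$, and put $K=k(X)$ and $F=k(t)$. Fix an algebraic closure $\Omega$ of $K(t)$, and take $\bar k$ and $\bar F$ inside it. Let $\tilde K\subset\Omega$ be the maximal algebraic extension of $K$ unramified over $X$. Then $\bar k\subset \tilde K$ and $\pi_1(X)=\operatorname{Gal}(\tilde K/K)$. A Galois section $s$ makes $G_k$ act on $\tilde K$.

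By a *place* of $\tilde K$ we mean a valuation ring $V$ of $\tilde K$ with $\bar k\subset V\ne\tilde K$. It has residue field $\bar k$ and lies over a unique point of $\bar X(\bar k)$, its *centre*. The stabilizers of places are the decomposition groups in $\pi_1(X)$. So the usual definitions say:

$$s\text{ is geometric or cuspidal}\iff s(G_k)\text{ stabilizes a place of }\tilde K. \tag{1}$$

The centre of such a place is $k$-rational. The section is geometric if the centre lies in $X$, and cuspidal if it lies in $\bar X\setminus X$.

The base change of $s$ to $F$ is the section $g\mapsto (s(g|_{\bar k}),g)$ of $\pi_1(X_F)=\pi_1(X)\times_{G_k}G_F$. Thus $s$ is $t$-birationally liftable if and only if $G_{K(t)}\to G_F$ has a section $\sigma$ with

$$\sigma(g)|_{\tilde K}=s(g|_{\bar k})\qquad\text{for all } g\in G_F. \tag{2}$$

Working up to conjugacy changes nothing, because $G_{K\bar F}$ surjects onto $\pi_1(X_{\bar F})$.

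The next lemma contains all the arithmetic we need.

**Lemma 1.** *Let $k'$ be a field finitely generated over $\mathbb Q$.*

*(a) Every $r\in k'^\times$ is a product $\mu\nu$ with $\mu,\nu\in k'^\times$ such that $1-\mu$ and $1-\nu$ are non-squares in $k'$. In particular, $k'$ contains a non-square.*

*(b) If $A$ is $\mathbb G_m$ or an abelian variety over $k'$, written additively, then $\bigcap_{n\ge1} nA(k')=0$.*

*Proof.* For every prime $p$, the field $\mathbb Q_p$ has infinite transcendence degree over $\mathbb Q$. So $k'$ embeds in a finite extension $k_p$ of $\mathbb Q_p$.

(a) Taking $p=2,3$ gives inequivalent discrete valuations $v_2,v_3$ of $k'$, which we normalize to have value group $\mathbb Z$. By weak approximation there is $\mu\in k'^\times$ with $v_2(1-\mu)=1$ and $v_3(1-r/\mu)=1$. Put $\nu=r/\mu$.

(b) If $A$ is an abelian variety, then $A(k_p)$ is compact and totally disconnected, hence profinite. If $A=\mathbb G_m$, then $A(k_p)$ is the product of $\mathbb Z$ and a profinite group. In either case only $0$ is divisible by every $n$. ∎

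**Lemma 2.** *Suppose that $\bar X$ has positive genus, or that $\bar X\setminus X$ has at least two geometric points. Let $s$ be any Galois section of $X$. Let $Z\subset\bar X(\bar k)$ be the set of centres of places of $\tilde K$ that are stable under some open subgroup of $G_k$. Then $Z$ is finite.*

*Proof.* Let $V,V'$ be two such places, with centres $Q,Q'$ in $X(\bar k)$. Since $\bar X\setminus X$ is finite, it suffices to show that $Q=Q'$.

By hypothesis there is an embedding $j\colon X_{\bar k}\to A_{\bar k}$ with $j(Q)=0$, where $A$ is the Jacobian of $\bar X$ or $\mathbb G_m$. Choose a finite extension $k'/k$ such that $j$ is defined over $k'$ and $G_{k'}$ stabilizes $V$ and $V'$. We view $j$ as a point of $A(Kk')\subset A(\tilde K)$.

Let $n\geq 1$. Multiplication by $n$ on $A$ is finite étale, so its pullback along $j$ splits over $\tilde K$. Hence $j=ny$ for some $y\in A(\tilde K)$. The point $j$ lies in $A(V)\cap A(V')$. So does $y$, because multiplication by $n$ is finite and valuation rings are integrally closed. Write $y(V),y(V')\in A(\bar k)$ for its reductions. Both reduction maps are $G_{k'}$-equivariant.

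We have $n\,y(V)=j(Q)=0$. Replacing $y$ by $y-y(V)$, we may therefore assume that $y(V)=0$. For $\gamma\in G_{k'}$, the point $\gamma y-y$ is $n$-torsion, so it lies in $A(\bar k)$. Its reduction at $V$ is $0$, so $\gamma y=y$. It follows that $y(V')\in A(k')$, and so
$$j(Q')=n\,y(V')\in nA(k').$$
This holds for all $n$. By Lemma 1(b), $j(Q')=0$, and thus $Q'=Q$. ∎

## 3. Square classes

In §§3–4 we fix $s$ and $\sigma$ satisfying (2). Let $M\subset\Omega$ be the fixed field of $\sigma(G_F)$. It contains $K(t)$.

**Lemma 3.** *Let $L$ be a field with $F\subset L\subset \bar F$.*

*(a) The natural map $L^\times/L^{\times2}\to (ML)^\times/(ML)^{\times2}$ is bijective.*

*(b) Let $\alpha,\beta\in L^\times$. If the equation $y^2+\alpha z^2=\beta$ has a solution in $ML$, then it has a solution in $L$.*

*Proof.* (a) We have $G_{ML}=\sigma(G_L)$, so the restriction $G_{ML}\to G_L$ is an isomorphism. Apply $\operatorname{Hom}(-,\pm1)$ and Kummer theory.

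(b) This is clear if $-\alpha$ is a square in $L$. Otherwise put $L'=L(\sqrt{-\alpha})$. By (a), the extension $ML'/ML$ is quadratic, and its norm $\operatorname{Nm}$ extends that of $L'/L$.

By hypothesis $\beta$ is the norm of an element of $(ML')^\times$. By (a) for $L'$, this element has the form $cd^2$ with $c\in L'$ and $d\in ML'$. Then $\beta/\operatorname{Nm}(c)=\operatorname{Nm}(d)^2$ is an element of $L$ that is a square in $ML$. By (a) it equals $b^2$ for some $b\in L$. So $\beta=\operatorname{Nm}(bc)$ with $bc\in L'$. ∎

Put $N=M\bar k$. This is the fixed field of $\sigma(G_{\bar k(t)})$, so (2) gives
$$\tilde K\subset N.$$
The group $\operatorname{Gal}(N/M)=G_k$ fixes $t$ and, again by (2), acts on $\tilde K$ through $s$.

By Lemma 3(a), every $f\in N^\times$ can be written as $\alpha u^2$ with $\alpha\in\bar k(t)^\times$ and $u\in N^\times$, and $\alpha$ is unique up to squares in $\bar k(t)$. For each $a\in\mathbb P^1(\bar k)$ we can therefore define a homomorphism
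$$w_a\colon N^\times\to\mathbb Z/2,\qquad w_a(\alpha u^2)=\operatorname{ord}_a(\alpha)\bmod 2 .$$
Clearly $w_{\gamma a}(\gamma f)=w_a(f)$ for $\gamma\in G_k$. Since a principal divisor has degree zero,

$$\sum_{a\in\mathbb P^1(\bar k)}w_a(f)=0\qquad\text{for all } f\in N^\times. \tag{3}$$

## 4. Valuation rings

Fix $a\in\mathbb P^1(\bar k)$. Put $\tau_a=t-a$ if $a\neq\infty$, and $\tau_\infty=1/t$.

Call $f\in N^\times$ *even* if $w_a(f)=0$, and *odd* otherwise. Nonzero constants are even. In particular $-1$ is even, so a sum of two elements of opposite parity is nonzero. Define
$$S=\{f\in N^\times : f\text{ is odd and }1+f\text{ is even}\},$$
and let $P$ be the set of all products of one or more elements of $S$. Note that $\tau_a\in S$. Since $1+f=f\,(1+f^{-1})$,

$$\text{if $f$ is odd, exactly one of $f$ and $f^{-1}$ lies in $S$.} \tag{4}$$

**Lemma 4.** *The set $P$ is stable under multiplication by $\bar k^\times$, and there are no $p,q\in P$ with $p+q=1$.*

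*Proof.* The field $N$ is the directed union of the fields $E=Mk'$, where $k'/k$ is finite and $a\in\mathbb P^1(k')$. A counterexample involves only finitely many constants and elements of $S$. So we may fix such a $k'$ and prove the lemma with $\bar k$ replaced by $k'$, with $S$ replaced by $S_E=S\cap E$, and with $P$ replaced by the set $P_E$ of products of one or more elements of $S_E$.

Lemma 3(a) gives a homomorphism
$$E^\times\longrightarrow E^\times/E^{\times2}\cong k'(t)^\times/k'(t)^{\times2}\longrightarrow k'((\tau_a))^\times/k'((\tau_a))^{\times2}.$$
Write $f\sim g$ if $f,g\in E^\times$ have the same image. Equivalent elements have the same parity. A constant $\lambda\in k'^\times$ satisfies $\lambda\sim1$ if and only if it is a square in $k'$. We claim:

$$\text{if } f,g\in E^\times\text{ have opposite parity, then } f+g\sim f \text{ or } f+g\sim g. \tag{R}$$

After dividing by $g$, we may assume that $g=1$ and $f$ is odd. Write $f=\alpha u^2$ and $1+f=\beta v^2$, with $\alpha,\beta\in k'(t)^\times$ and $u,v\in E^\times$. Then $\beta=(1/v)^2+\alpha(u/v)^2$. By Lemma 3(b), $\beta=y^2+\alpha z^2$ for some $y,z\in k'(t)$. Since $\operatorname{ord}_a\alpha$ is odd, $y^2$ and $\alpha z^2$ have different orders at $a$. So $\beta$ has the same leading term as one of them. Thus $\beta\sim1$ or $\beta\sim\alpha$, which proves (R).

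In particular, $1+f\sim1$ for every $f\in S_E$. The rest of the proof consists of three identities.

*Step 1: $S_E$, and hence $P_E$, is stable under $k'^\times$.* Let $f\in S_E$. By Lemma 1(a), it suffices to show that $f/\mu\in S_E$ whenever $\mu\in k'^\times$ and $1-\mu$ is a non-square. If this fails, then $\mu+f$ is odd. Apply (R) to
$$1-\mu=(1+f)-(\mu+f).$$
The left side is even, so $1-\mu\sim1+f\sim1$. This is a contradiction.

*Step 2: for every $p\in P_E$, we have $1+p\ne0$ and $1+p\sim1$.* We use induction on the number $n$ of factors of $p$. The case $n=1$ was noted above. For $n>1$, write $p=fq$, where $f\in S_E$ and $q$ has $n-1$ factors. For every $\lambda\in k'^\times$,
$$1+p=(1-\lambda f)+\lambda f\,(1+q/\lambda).$$
By Step 1 and induction, the first summand is $\sim1$ and the second is $\sim\lambda f$. They have opposite parity, so $1+p\neq0$. If $1+p\not\sim1$, then (R) gives $1+p\sim\lambda f$ for every $\lambda$. Taking $\lambda=1$ and then $\lambda$ a non-square gives a contradiction.

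*Step 3.* Suppose that $p+q=1$ with $p,q\in P_E$. Let $\lambda\in k'$ be a non-square. Then
$$1+(\lambda-1)p=\lambda\,\bigl(1+(\lambda^{-1}-1)q\bigr).$$
By Steps 1 and 2, the left side is $\sim1$ and the right side is $\sim\lambda$. This is a contradiction. ∎

**Proposition 5.** *The set*
$$\mathcal O_a=\{u\in N: uP\subset P\cup\{0\}\}$$
*is a valuation ring of $N$ containing $\bar k$. Moreover:*

1. *$\tau_a$ lies in the maximal ideal $\mathfrak m_a$ of $\mathcal O_a$;*
2. *$w_a(u)=0$ for every unit $u$ of $\mathcal O_a$;*
3. *$\mathcal O_a$ is stable under the stabilizer of $a$ in $G_k$.*

*Proof.* The set $\mathcal O_a$ is closed under multiplication and contains $P$. It contains $\bar k$ by Lemma 4. We claim that

$$f\in N^\times\setminus P\ \Longrightarrow\ f^{-1}\in\mathcal O_a. \tag{5}$$

It suffices to show that $e/f\in P$ for every $e\in S$. If $f$ is odd, then $f^{-1}\in S$ by (4), so $e/f\in P$. If $f$ is even, then $f/e$ is odd, and it is not in $S$ because $f\notin P$. So $e/f\in S$ by (4). This proves (5). In particular, $\mathcal O_a$ contains $f$ or $f^{-1}$ for every $f\in N^\times$.

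Suppose that $u\in\mathcal O_a$ and $1+u\notin\mathcal O_a$. Then $u\neq0,-1$, and (5) shows that $p=(1+u)^{-1}$ lies in $P$. So $up\in P$ and $p+up=1$, contrary to Lemma 4. Hence $1+\mathcal O_a\subset\mathcal O_a$.

Now let $u,v\in\mathcal O_a$ be nonzero. By symmetry we may assume that $v/u\in\mathcal O_a$, and then $u+v=u(1+v/u)\in\mathcal O_a$. Thus $\mathcal O_a$ is a valuation ring.

If some $p\in P$ were a unit, then $1=p^{-1}p$ would lie in $P$. By Lemma 4 so would $\tfrac12$, and $\tfrac12+\tfrac12=1$ would contradict the same lemma. So $P\subset\mathfrak m_a$, which gives property 1. By (4), no odd element is a unit, which is property 2. Property 3 holds because $\mathcal O_a$ is defined in terms of the field $N$ and the function $w_a$ alone. ∎

## 5. Proof of the Theorem

### A $t$-birationally liftable section is geometric or cuspidal

Let $s$ be $t$-birationally liftable, and keep the notation of §§3–4.

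First suppose that $X_{\bar k}$ is $\mathbb P^1$ or $\mathbb A^1$. Then $\tilde K=K\bar k$, so by (1) we only need a $k$-point of $\bar X$. The curve $\bar X$ is a conic, with an affine equation $y^2+\alpha z^2=\beta$ where $\alpha,\beta\in k^\times$. This equation has a solution in $K\subset M$, and so in $k(t)$ by Lemma 3(b). The solution defines a $k$-morphism $\mathbb P^1\to\bar X$, and hence a $k$-point.

In all other cases Lemma 2 applies. Choose a nonconstant function $x\in\bar k(X)$ that vanishes on the finite set $Z$.

Let $a\in\bar k$. We claim that $x\in\mathcal O_a$ and that $1+ax$ is a unit of $\mathcal O_a$.

- If $\tilde K\subset\mathcal O_a$, this holds because $1+ax$ is a nonzero element of the field $\tilde K$.
- Otherwise $\mathcal O_a\cap\tilde K$ is a place of $\tilde K$. It is stable under the open subgroup $G_{k(a)}$, so its centre lies in $Z$. Hence $x\in\mathfrak m_a$, and the claim follows.

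Since $t-a\in\mathfrak m_a$, the element
$$1+tx=(1+ax)+(t-a)x$$
is a unit of $\mathcal O_a$. So $w_a(1+tx)=0$ for every $a\ne\infty$. By (3), $w_\infty(1+tx)=0$ as well. Dividing by $t$ gives
$$w_\infty(x+t^{-1})=1 .$$
Therefore $x+t^{-1}$ is not a unit of $\mathcal O_\infty$. Since $t^{-1}\in\mathfrak m_\infty$, neither is $x$. As $x\in\tilde K^\times$, it follows that $\mathcal O_\infty$ does not contain $\tilde K$.

Thus $\mathcal O_\infty\cap\tilde K$ is a place of $\tilde K$. It is stable under all of $G_k$, because $G_k$ fixes $\infty$. By (1), $s$ is geometric or cuspidal.

### The converse

This direction is standard. Suppose that $s(G_k)$ lies in the decomposition group $D$ of a place with centre $Q\in\bar X(k)$. A local parameter $z$ at $Q$ gives an embedding $K\subset k((z))$ and a surjection
$$G_{k((z))}=\hat{\mathbb Z}(1)\rtimes G_k\longrightarrow D.$$
By the usual description of inertia in the fundamental group of a curve, the kernel is $\hat{\mathbb Z}(1)$ if $Q\in X$ or $X_{\bar k}\cong\mathbb A^1$, and is trivial otherwise. In both cases $s$ lifts to a section of $G_{k((z))}\to G_k$.

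Since
$$G_{F((z))}=\hat{\mathbb Z}(1)\rtimes G_F=G_{k((z))}\times_{G_k}G_F,$$
this lift pulls back to a section of $G_{F((z))}\to G_F$. Compose it with the map $G_{F((z))}\to G_{K(t)}$ induced by $K(t)\subset F((z))$. The result is a birational lifting of the base change of $s$ to $F$. ∎

## 6. Complements

As in [Br], the Theorem has the following consequence.

**Corollary** ([Br, Theorem B]). *For a hyperbolic curve $X$ over a field $k$ finitely generated over $\mathbb Q$, the following are equivalent.*

1. *For every finitely generated extension $k'/k$, every Galois section of $X_{k'}$ is geometric or cuspidal.*
2. *For every finitely generated extension $k'/k$, every Galois section of $X_{k'}$ is birationally liftable.*

*Proof.* We saw in §5 that a geometric or cuspidal section over $k'$ lifts to $G_{k'((z))}$, and hence to $G_{k'(X)}$. Conversely, the second condition for $k'(t)$ shows that every section of $X_{k'}$ is $t$-birationally liftable, so the Theorem applies. ∎

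**Remark.** Finite generation of $k$ entered the proof of the Theorem only through Lemma 1, applied to finite extensions of $k$. The same proof therefore gives the Theorem for every field that embeds in a finite extension of $\mathbb Q_p$ for two different primes $p$.
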